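\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,noend,noline,linesnumbered]{algorithm2e}

\newcommand{\eps}{\varepsilon}
\newcommand{\davg}{\overline{d}}
\newcommand{\dest}{\widetilde{d}}
\newcommand{\adj}[1]{\mathsf{Adj}(#1)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\SetKwFor{RepeatTimes}{repeat}{times}{end}
\SetKwFor{Loop}{loop}{}{end}
\SetKwInOut{Input}{input}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Bounds for Erasure-Resilient Graph Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

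\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of $\eps$-testing connectedness when an $\alpha<\eps$ fraction of the entries in the adjacency lists is adversarially erased. For large graphs of average degree $\davg\ge2$ and for $\eps\le 1/(2\davg)$, it is
\[
\Theta\left(\min\left\{\frac{1}{((\eps-\alpha)\davg)^2},\ \frac{1}{\eps-2\alpha}\log\Big(2+\frac{1}{(\eps-2\alpha)\davg^2}\Big)\right\}\right),
\]
where the second term is present only if $\alpha<\eps/2$. We also give tight bounds for all larger $\eps$. Our testers have 1-sided error, and our lower bounds hold for adaptive testers with 2-sided error. The upper bounds improve both connectedness testers of Levi, Pallavoor, Raskhodnikova, and Varma (ACM Trans.\ Comput.\ Theory `22), one of them by a factor of up to $\davg$. The lower bound proves their conjecture that the problem has a phase transition at $\alpha=\eps/2$. Finally, we estimate the average degree of an $\alpha$-erased graph to within a factor of $1+\alpha+\eps$ in sublinear time. The previous factor was $1+\min(2\alpha,1)+\eps$, and every factor below $1+\alpha$ is known to require linearly many queries.
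\end{abstract}

\section{Introduction}\label{sec:intro}

This work asks exactly how much missing information costs a sublinear-time graph algorithm. We use the model of Levi, Pallavoor, Raskhodnikova, and Varma~\cite{LPRV22}. An adversary erases up to an $\alpha$ fraction of the entries in the adjacency lists of a graph, and an algorithm then inspects the lists through degree and neighbor queries. Levi et al.\ studied two tasks in this model and left a gap for each.

The first task is to test whether the graph is connected or $\eps$-far from connected. Levi et al.\ showed that the number of queries can be made independent of the size of the graph if $\alpha<\eps$, but not if $\alpha\ge\eps$. They gave one tester for $\alpha<\eps/2$ and a slower one for $\alpha\in[\eps/2,\eps)$, and conjectured that the slowdown at $\eps/2$ is inherent. To our knowledge, the only lower bound for $\alpha<\eps$ is the recent one of Palit, Pallavoor, Raskhodnikova, and Varma~\cite{PPRV26}, which does not use erasures. We find the query complexity up to an absolute constant factor, as a function of $\eps$, $\alpha$, and the average degree. The conjecture turns out to be true, although both testers can be improved.

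The second task is to estimate the average degree. Levi et al.\ placed the best approximation ratio achievable in sublinear time between $1+\alpha$ and $1+\min(2\alpha,1)$. We show that the answer is $1+\alpha$.

\subsection{The Model}

All definitions in this section are from~\cite{LPRV22}. Graphs are simple and undirected, with vertex set $V$, $n$ vertices, $m\ge1$ edges, and average degree $\davg=2m/n$. The adjacency list of $v$ is $\adj{v}$, and its length is $\deg(v)$. Logarithms are base 2.

\begin{definition}[$\alpha$-erased graph; completion]
An \emph{$\alpha$-erased graph} $G$ results from replacing at most $2\alpha m$ entries in the adjacency lists of a graph with the symbol $\bot$. A \emph{completion} of $G$ is any way of filling in these entries that yields the adjacency lists of a graph. An edge is \emph{half-erased} if exactly one of its two entries is erased.
\end{definition}

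A \emph{degree query} $v$ returns $\deg(v)$. A \emph{neighbor query} $(v,i)$ returns entry $i$ of $\adj{v}$, which may be $\bot$.

\begin{definition}[Erasure-resilient connectedness tester]
An $\alpha$-erased graph is \emph{connected} if some completion of it is connected. It is \emph{$\eps$-far from connected} if every completion needs at least $\eps m$ edge modifications to become connected. An \emph{$\alpha$-erasure-resilient $\eps$-tester} accepts $\alpha$-erased graphs of the first kind and rejects those of the second kind, each with probability at least $2/3$. It has \emph{1-sided error} if it never rejects a connected input.
\end{definition}

Testers are given $n$, $\davg$, $\eps$, and $\alpha$; Appendix~\ref{sec:unknown} treats unknown $\davg$. We assume $\eps<2/\davg$, since otherwise no graph is $\eps$-far from connected. In running times, random choices and dictionary operations have unit cost.

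\subsection{Our Results}

\subsubsection{Testing Connectedness}

Throughout the paper, we write
\[
\beta=(\eps-\alpha)\davg\qquad\text{and}\qquad\gamma=\eps-2\alpha .
\]
The two testers of~\cite{LPRV22} have query complexity
\[
O\Big(\min\Big\{\frac1{(\gamma\davg)^2},\frac1\gamma\log\frac1{\gamma\davg}\Big\}\Big)\ \text{ for }\alpha<\frac\eps2,
\qquad
O\Big(\frac1{\beta^2}\cdot\min\Big\{\frac1\beta,\davg\Big\}\Big)\ \text{ for }\alpha<\eps .
\]
We first sharpen the logarithm in the bound for small $\alpha$. (The proof is in Section~\ref{sec:small}.)

\begin{theorem}\label{thm:small}
For all $\eps\in(0,2/\davg)$ and $\alpha\in[0,\eps/2)$, connectedness has an $\alpha$-erasure-resilient $\eps$-tester with 1-sided error and query and time complexity $O\big(\frac1\gamma\log\big(2+\frac1{\gamma\davg^2}\big)\big)$.
\end{theorem}

Our main algorithmic result, proved in Section~\ref{sec:walk}, removes the factor $\min\{1/\beta,\davg\}$ from the second bound.

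\begin{theorem}\label{thm:walk}
For all $\eps\in(0,2/\davg)$ and $\alpha\in[0,\eps)$, connectedness has an $\alpha$-erasure-resilient $\eps$-tester with 1-sided error and query and time complexity $O(1/\beta^2)$.
\end{theorem}

For instance, if $\davg\ge1/\beta$, the complexity drops from cubic to quadratic in $1/\beta$. The new ingredient is a random walk that runs alongside a breadth first search (BFS) and stops it early when it cannot succeed.

In Section~\ref{sec:lb}, we show that the better of our two testers is optimal.

\begin{theorem}\label{thm:lb}
Let $\davg\ge2$ be rational, $\eps\in(0,1/(2\davg)]$, and $\alpha\in[0,\eps)$. Let $n$ be sufficiently large, with $\davg n/2$ an integer. Every $\alpha$-erasure-resilient $\eps$-tester for connectedness of $n$-vertex graphs of average degree $\davg$ makes $\Omega(Q)$ queries, where
\[
Q=\begin{cases}
\min\big\{\frac1{\beta^2},\ \frac1\gamma\log\big(2+\frac1{\gamma\davg^2}\big)\big\}&\text{if }\alpha<\eps/2,\\[3pt]
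\frac1{\beta^2}&\text{if }\alpha\ge\eps/2.
\end{cases}
\]
The hidden constant is absolute, and the tester may be adaptive and have 2-sided error.
\end{theorem}

Thus, the complexity is $\Theta(Q)$. For constant $\davg$, it is $\Theta(\frac1\eps\log\frac1\eps)$ when $\alpha/\eps$ is a constant below $1/2$, and $\Theta(1/\eps^2)$ when $\alpha=\eps/2$. This is the phase transition conjectured in~\cite[Section~4]{LPRV22}. For general $\davg$, the complexity jumps by an unbounded factor exactly when $\eps\davg^2\to0$.

The tight bound is new even for $\alpha=0$. Palit et al.~\cite{PPRV26} proved an $\Omega(\frac1\eps\log\frac1{\eps\davg})$ lower bound for $\eps\le1/(4d^5)$, where $d=\Theta(\davg)$ is the maximum degree of their graphs. Their argument also gives $\Omega(\frac1\eps\log\frac1{\eps d^3})$ for $\eps\le1/(4d^3)$.

The assumption $\davg\ge2$ loses nothing, as no large graph of a fixed smaller average degree is connected. When $\eps>1/(2\davg)$, far graphs must have many tiny components, and the answer changes. Appendix~\ref{sec:large} settles this remaining range.

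\begin{theorem}\label{thm:large}
Let $\davg$ and $n$ be as in Theorem~\ref{thm:lb}, and let $\eps\in(1/(2\davg),2/\davg)$, $\alpha\in[0,\eps)$, and $\theta=1-\eps\davg$. The query complexity of $\alpha$-erasure-resilient $\eps$-testing of connectedness, with either 1-sided or 2-sided error, is $\Theta\big(\frac1\beta+\frac{\theta^2}{\beta^2}\big)$ if $\theta\ge0$ and $\Theta\big(\frac1{\beta+|\theta|}\big)$ if $\theta<0$.
\end{theorem}

\subsubsection{Estimating the Average Degree}

The estimator of~\cite{LPRV22} may exceed $\davg$ by a factor of $1+\min(2\alpha,1)+\eps$. In Section~\ref{sec:degree}, we reduce this factor by changing how edges are credited to their endpoints.

\begin{theorem}\label{thm:degree}
There is an algorithm that gets $n$, $\eps\in(0,1/2)$, and query access to an $\alpha$-erased graph with $\davg\ge1$, and satisfies the following. With probability at least $2/3$, it stops within time $O(\eps^{-5/2}\sqrt{n/\davg})$ and outputs $\dest$ such that
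\[
(1-\eps)\davg<\dest<(1+\alpha+\eps)\davg .
\]
It always stops within time $O(\eps^{-5/2}\sqrt n)$, and it does not need to know $\alpha$.
\end{theorem}

Levi et al.~\cite[Section~3.2]{LPRV22} proved that, for rational $\alpha\in(0,1]$ and every $\alpha'<\alpha$, finding an estimate in $[\davg,(1+\alpha')\davg]$ takes $\Omega(n)$ queries. So $1+\alpha$ is the exact threshold for approximation in sublinear time.

\subsection{Related Work}

Dixit et al.~\cite{DRTV18} introduced erasure-resilient testing for properties of functions. Without erasures, connectedness testers were given by Goldreich and Ron~\cite{GR02} for bounded-degree graphs and by Parnas and Ron~\cite{PR02} for general graphs, and were improved in~\cite{BRY14,LPRV22}. Choosing the budget of a BFS at random, as we do, goes back to Chazelle et al.~\cite{CRT05}; see also~\cite{BKM14}.

The walk in our tester is the Metropolis walk. Nonaka et al.~\cite{NOSY10} showed that its hitting times are $O(n^2)$, using a bound on degrees along a shortest path that we also use. Kosowski~\cite{Kos13}, building on Broder et al.~\cite{BKRU94}, ran such walks between random landmarks to decide $s$--$t$ connectivity in small space. In our setting, the landmarks are the erasures, and an adversary places them.

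Our lower bound borrows a hidden high-degree vertex from~\cite{LPRV22}. Its logarithmic term comes from cycles of dense gadgets with logarithmically many lengths, as in~\cite{PPRV26}, though our gadget is different. The construction behind the quadratic term is new.

Without erasures, the average degree was studied by Feige~\cite{Fei06}, Goldreich and Ron~\cite{GR08}, and Eden et al.~\cite{ERS19}. In that setting, $O(\eps^{-2}\sqrt{n/\davg})$ queries give a $(1+\eps)$-approximation~\cite{BCS25,ES26}.

\section{Erasure-Resilient Testing of Connectedness}\label{sec:conn}

In this section, we prove Theorems~\ref{thm:small}--\ref{thm:lb}. Both testers look for the witnesses to disconnectedness identified in~\cite{LPRV22}: components with no erasure or with one erasure.

\begin{observation}[\cite{LPRV22}]\label{obs:count}
Let $G'$ be a completion of an $\alpha$-erased graph $G$ that is $\eps$-far from connected. Then $G'$ is disconnected. At least $\gamma m$ of its components contain no erased entry of $G$, and at least $(\eps-\alpha)m=\beta n/2$ contain at most one.
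\end{observation}
\begin{proof}
There are at least $\eps m+1$ components. At most $2\alpha m$ contain an erased entry, and at most $\alpha m$ contain two or more.
\end{proof}

It suffices to bound expected running times. Suppose an algorithm never rejects connected inputs and, on far inputs, rejects with probability at least $5/6$ and has expected running time at most $T$. We \emph{truncate} it by accepting after time $6T$. By Markov's inequality, the result is a tester with 1-sided error.

\subsection{\texorpdfstring{A Connectedness Tester for $\alpha<\eps/2$}{A Connectedness Tester for small alpha}}\label{sec:small}

In this section, we prove Theorem~\ref{thm:small}. The tester of~\cite{LPRV22} has two rules for budgeting a BFS and selects one of them for the entire run. We select the rule separately for each budget. We may assume $\davg\ge1$, since otherwise the graph is disconnected.

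\begin{algorithm}[ht]
\caption{Connectedness Tester for $\alpha<\eps/2$}\label{alg:small}
\Input{$n,\davg,\gamma$; query access to $G$}
\RepeatTimes{$\ceil{16/(\gamma\davg)}$}{
Sample a uniform vertex $s$. If $\deg(s)=0$, \textbf{reject}.\;
\For{each power of two $W$ with $2\le W<8/\gamma$}{
Let $p(s,W)=1/\sqrt W$ if $W\le\davg^2$, and $p(s,W)=\min\{1,\deg(s)/W\}$ otherwise.\;
With probability $p(s,W)$, run a BFS from $s$ that reads at most $W$ entries.\;
If this BFS finishes, sees no $\bot$, and reaches fewer than $n$ vertices, \textbf{reject}.\;
}}
\textbf{Accept}.\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Algorithm~\ref{alg:small} rejects only when it finds a proper subset of $V$ that is a component of every completion. Now let $G$ be $\eps$-far from connected, and fix a completion. The \emph{volume} of a component is the sum of its degrees. At most $\gamma m/2$ components have volume above $4/\gamma$. By Observation~\ref{obs:count}, at least $\gamma m/2$ components have no erasures and volume at most $4/\gamma$.

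Let $C$ be one of them, with volume $w$. If $w=0$, sampling its vertex leads to rejection. Otherwise, let $W$ be the power of two with $w\le W<2w$. A BFS with budget $W$ from any $s\in C$ leads to rejection. The sum $\sum_{s\in C}p(s,W)$ equals $|C|/\sqrt W$ or $w/W$. Both are at least $1/2$, because $w\le|C|^2$. Hence, an iteration rejects with probability at least $\frac{\gamma m}2\cdot\frac1{2n}=\gamma\davg/8$, and the algorithm rejects with probability at least $1-e^{-2}>5/6$.

For a budget $W\le\davg^2$, an iteration reads at most $\sqrt W$ entries in expectation, and these terms sum to $O(\davg)$. Each larger budget contributes at most $\E[\deg(s)]=\davg$, and there are $O(\log(2+1/(\gamma\davg^2)))$ such budgets. Multiplying by the number of iterations and truncating gives the theorem.
\end{proof}

\subsection{\texorpdfstring{A Connectedness Tester for All $\alpha<\eps$}{A Connectedness Tester for all alpha below epsilon}}\label{sec:walk}

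In this section, we prove Theorem~\ref{thm:walk}. A far graph has at least $n/b$ components with at most $b$ vertices and at most one erasure, for some $b=O(1/\beta)$. Such a component may be detectable from only one of its vertices, and reading it may take about $b^2$ queries. Sampling $b$ vertices and searching from each therefore costs up to $b^3$. We reduce the average cost of a search to $O(b)$.

A search has two stages. The first stage cheaply finds a half-erased edge, and so recovers an erased entry in the list of some vertex $u$. The second stage runs a BFS from $u$. This BFS is wasteful if there are other erasures nearby, since the searches from all of them may read the same region. We detect other erasures with a random walk. One walk may be slow, but we show that the walks from all erasures together take expected time $O(bn)$.

Fix an integer $b\ge2$.

\begin{definition}[Clean, light, and marked vertices]
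A vertex is \emph{clean} if its list contains no $\bot$. It is \emph{light} if its degree is at most $b$. An entry is \emph{bad} if it is $\bot$ or a vertex that is not light. A vertex is \emph{marked} if it is light and its list in $G$ contains a bad entry.
\end{definition}

Algorithm~\ref{alg:trial} is one search, which we call a \emph{trial}. To \emph{give up} is to end the trial without rejecting.

\begin{algorithm}[ht]
\caption{A Trial}\label{alg:trial}
\Input{$n,b$; query access to $G$}
Sample a uniform vertex $s$ and, independently, $a\in[b]$ with $\Pr[a\ge j]=1/j$ for $j\in[b]$.\;
Run a BFS from $s$ that reads the whole list of each vertex it reaches, but follows only the entries of clean vertices. Give up if it needs to read more than $a^2+b$ entries.\;
Let $A$ be the set of clean vertices reached, and $U$ the set of other vertices reached. Give up unless $1\le|A|\le a$.\;
If $U=\emptyset$ and $|A|<n$, \textbf{reject}.\;
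If $U=\{u\}$, where $u$ is light and has exactly one erased entry, and some $v\in A$ satisfies $u\in\adj{v}$ and $v\notin\adj{u}$, run $\textsc{Verify}(u,v)$. Otherwise, give up.\;
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{Verify}(u,v)$}\label{alg:verify}
Treat the erased entry of $\adj{u}$ as $v$. Initialize a BFS from $u$, and set $x\gets u$.\;
\Loop{}{
Let the BFS read one entry. Give up if the entry is bad or if the BFS has reached more than $b$ vertices.\;
If the BFS has finished, \textbf{reject} if it reached fewer than $n$ vertices, and give up otherwise.\;
Read a uniform entry $y$ of $\adj{x}$, and give up if it is bad. With probability $\min\{1,\deg(x)/\deg(y)\}$, set $x\gets y$.\label{step:move}\;
Read an independent uniform entry of $\adj{x}$, and give up if it is bad.\label{step:check}\;
}
\end{algorithm}

When $\textsc{Verify}(u,v)$ is called, the erased entry of $\adj{u}$ equals $v$ in every completion. In particular, $u$ determines $v$. It also follows that a trial rejects only after finding a proper subset of $V$ that is a component of every completion. So it never rejects a connected input.

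For the rest of this section, fix a completion $G'$ of $G$. If $s$ is clean and the first BFS finishes, then $A$ is the component of $s$ in the subgraph of $G'$ induced by the clean vertices. If $s$ is not clean, the trial gives up.

\begin{lemma}\label{lem:detect}
Let $C\ne V$ be a component of $G'$ with at most $b$ vertices and at most one erased entry. With probability at least $1/n$, a trial starts in $C$ and rejects.
\end{lemma}
\begin{proof}
If $C$ has no erasures, the trial rejects whenever $s\in C$ and $a\ge|C|$. This event has probability $\frac{|C|}n\cdot\frac1{|C|}$.

Otherwise, let the erased entry lie in $\adj{u}$ and equal $v$ in $G'$. Let $A$ be the component of $v$ in $G'[C\setminus\{u\}]$. With probability $1/n$, we have $s\in A$ and $a\ge|A|$. Vertices of $A$ have degree at most $|A|$, and $\deg(u)<b$. So the first BFS reaches exactly $A\cup\{u\}$ within its budget, and $\textsc{Verify}(u,v)$ is called. Once $v$ is filled in, $C$ has no bad entries. Hence, the second BFS finishes and the trial rejects.
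\end{proof}

We bound the cost of \textsc{Verify} using the following lemma on symmetric Markov chains. Its proof combines a version of Kac's return time formula with a standard effective resistance estimate.

\begin{lemma}\label{lem:chain}
Let $P$ be a symmetric stochastic matrix on a finite set $S$, let $M\subseteq S$, and let $\kappa\in(0,1)$. Run the chain $X_0,X_1,\dots$ with transition matrix $P$. At each time $t\ge1$ with $X_t\in M$, an \emph{alarm} rings independently with probability $\kappa$. For $X_0=u$, let $T_u$ be the time of the first alarm at a state other than $u$. Let $M'$ be the set of $u\in M$ that have a path $u=x_0,\dots,x_\ell\in M\setminus\{u\}$ with $\sum_{i=1}^{\ell}1/P(x_{i-1},x_i)\le R$. Then
\[
\sum_{u\in M'}\E[T_u]\le(R+2/\kappa)\,|S|.
\]
\end{lemma}
\begin{proof}
Let $\tau$ be the time of the first alarm. Put $c(x)=\kappa$ for $x\in M$ and $c(x)=0$ otherwise. The \emph{eager} process is the same process, except that an alarm can also ring at time $0$. By symmetry of $P$, for every $t\ge0$,
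\[
\kappa\sum_{u\in M}\Pr\nolimits_u[\tau>t]=\sum_{x_0,\dots,x_t\in S}c(x_0)\prod_{i=1}^t(1-c(x_i))\,P(x_i,x_{i-1}).
\]
For fixed $x_t$, the terms on the right add up to the probability that the eager process from $x_t$ has its first alarm at time $t$. Summing over $t$ gives
\begin{equation}\label{eq:kac}
\sum_{u\in M}\E_u[\tau]\le|S|/\kappa .
\end{equation}

Fix $u\in M'$, and let $p=\Pr_u[X_\tau\ne u]$. We show that $p\ge1/(\kappa R+2)$. Let $f(x)$ be the probability that the eager process from $x$ has its first alarm at $u$. Then $(Pf)(u)=1-p$ and $f(u)=1-(1-\kappa)p$. For $x\ne u$, we have $f(x)=(1-c(x))(Pf)(x)$. Substitute these equations into the identity
\[
\sum_{\{x,y\}}P(x,y)(f(x)-f(y))^2=\sum_xf(x)\big(f(x)-(Pf)(x)\big).
\]
We get
\[
\sum_{\{x,y\}}P(x,y)(f(x)-f(y))^2+\frac\kappa{1-\kappa}\sum_{x\in M\setminus\{u\}}f(x)^2=\kappa p f(u).
\]
We may take the path from $u$ to be simple. Write $f(u)=\sum_{i=1}^\ell(f(x_{i-1})-f(x_i))+f(x_\ell)$. By the Cauchy--Schwarz inequality,
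\[
f(u)^2\le\Big(R+\frac{1-\kappa}\kappa\Big)\kappa pf(u).
\]
As $f(u)>0$, this gives $1-(1-\kappa)p\le(\kappa R+1-\kappa)p$. Hence, $p\ge1/(\kappa R+2)$.

The process starts afresh after each alarm at $u$. By Wald's identity, $\E[T_u]=\E_u[\tau]/p$. Now apply~\eqref{eq:kac}.
\end{proof}

Let $H$ be the subgraph of $G'$ induced by the light vertices. Give each edge $\{x,y\}$ of $H$ the \emph{length} $\max\{\deg(x),\deg(y)\}\le b$, where degrees are taken in $G$. A marked vertex is \emph{lonely} if no other marked vertex is within distance $20b$ of it in $H$. Lemma~\ref{lem:chain} will handle the vertices that are not lonely. A lonely vertex $u$ is charged to the set $B(u)$ of vertices within distance $10b$ of $u$ in $H$. These sets are disjoint for different lonely vertices.

\begin{claim}\label{clm:lonely}
If $u$ is lonely, $\textsc{Verify}(u,v)$ runs for at most $b\,|B(u)|$ iterations.
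\end{claim}
\begin{proof}
Let $K$ be the component of $u$ in $H$. The BFS reads one entry per iteration. It reads from at most $b$ lists, all of which belong to vertices of $K$. So there are at most $b\cdot\min\{b,|K|\}$ iterations. It remains to show that $|B(u)|\ge b$ if $B(u)\ne K$.

Take $z\in K\setminus B(u)$ and a path $u=x_0,\dots,x_\ell=z$ in $H$ with the fewest edges. Let $s_j=\sum_{i=1}^j\deg(x_i)$. The distance from $u$ to $x_j$ is at most $b+2s_j$, so $s_\ell>3b$. Let $j$ be the first index with $s_j\ge3b$. Then $s_j<4b$, and $x_1,\dots,x_j$ are within distance $9b$ of $u$. They are unmarked because $u$ is lonely. Hence, all their neighbors in $G'$ are light and lie in $B(u)$. By the choice of the path, a vertex of $H$ is adjacent to at most three vertices on it. Therefore, $|B(u)|\ge s_j/3\ge b$.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $\operatorname{cost}(s)$ be the expected running time of a trial that starts at $s$. For every union $Z$ of components of $G'$, we have $\sum_{s\in Z}\operatorname{cost}(s)=O(b|Z|)$.
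\end{lemma}
\begin{proof}
Outside \textsc{Verify}, a trial takes time $O(a^2+b)$, and $\E[a^2]=\sum_{j=1}^b(2j-1)/j\le2b$.

Consider a vertex $u$ for which $\textsc{Verify}(u,v)$ can be called. It is marked, and it lies in the component of $s$. It determines $v$, and hence also $A$. The call requires $s\in A$ and $a\ge|A|$. Therefore,
\[
\sum_{s\in V}\Pr[\text{a trial from $s$ calls }\textsc{Verify}(u,v)]\le|A|\cdot\frac1{|A|}=1 .
\]
An iteration of \textsc{Verify} takes constant time. So it suffices to bound the sum, over such $u\in Z$, of the expected number of iterations of $\textsc{Verify}(u,v)$. By Claim~\ref{clm:lonely}, lonely vertices contribute at most $b|Z|$.

For the others, let $S$ and $M$ be the sets of light and marked vertices in $Z$, respectively. Let $P(x,y)=1/\max\{\deg(x),\deg(y)\}$ for the edges of $H[S]$, and put the remaining probability on the diagonal. This matrix is symmetric. One step of $P$ from $x$ can be made by picking a uniform entry $y$ of the list of $x$ in $G'$ and, if $y$ is light, moving to it with probability $\min\{1,\deg(x)/\deg(y)\}$. Thus, Step~\ref{step:move} follows $P$ until the trial ends.

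Whenever $x\in M\setminus\{u\}$, Step~\ref{step:check} gives up with probability at least $1/b$, using fresh randomness. We can therefore couple \textsc{Verify} with the process of Lemma~\ref{lem:chain} for $\kappa=1/b$, so that it runs for at most $T_u$ iterations. By that lemma with $R=20b$, the vertices that are not lonely contribute at most $22b|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Let $b=\ceil{4/\beta}$. Run $2b$ independent trials, and accept if none rejects. By Lemma~\ref{lem:cost} with $Z=V$, the expected running time is $O(b^2)=O(1/\beta^2)$.

Suppose $G$ is $\eps$-far from connected. At most $n/b$ components of $G'$ have more than $b$ vertices. By Observation~\ref{obs:count}, at least $\beta n/2-n/b\ge n/b$ components satisfy the conditions of Lemma~\ref{lem:detect}. So each trial rejects with probability at least $1/b$, and some trial rejects with probability at least $1-e^{-2}>5/6$. Truncation completes the proof.
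\end{proof}

\subsection{A Matching Lower Bound for Connectedness Testing}\label{sec:lb}

In this section, we prove Theorem~\ref{thm:lb}. The quadratic term comes from stars whose centers have degree $D\approx1/\beta$ and one erased entry. In the connected instance, this entry leads to a hidden hub. In the far instance, it leads to one more leaf, so the star is a component. Only about one leaf in $D$ is missing from the list of its center, and recognizing such a leaf takes about $D$ queries.

At least one query is always needed for large $n$. Indeed, there is a connected graph with $m\ge n$ edges, and placing all $m$ edges on $O(\sqrt m)$ vertices gives a far graph. We may therefore ignore parameters for which the claimed bound is $O(1)$.

\paragraph{Parameters.}
For later use, we allow any $\eps<1/\davg$. Let $\sigma=(1-\eps\davg)/4$, and assume $\beta\le\sigma/24$. The far instance will have about $\rho_in$ small components with exactly $i$ erasures, where
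\[
(\rho_0,\rho_1,\rho_2)=\begin{cases}(\gamma\davg/2,\ \alpha\davg,\ 0)&\text{if }\alpha<\eps/2,\\ (0,\ \beta,\ (2\alpha-\eps)\davg/2)&\text{if }\alpha\ge\eps/2.\end{cases}
\]
In both cases,
\begin{equation}\label{eq:rho}
\rho_0+\rho_1+\rho_2=\frac{\eps\davg}2,\quad \rho_1+2\rho_2=\alpha\davg,\quad \rho_0\le\frac\beta2,\quad\rho_1\le\beta,\quad2\rho_2\le1-4\sigma .
\end{equation}
Let $D=\floor{\sigma/\beta}-1\ge23$, so that $(D+1)\rho_1\le\sigma$. If $\rho_0>0$, let
\[
k=\max\Big\{3,\floor{\min\Big\{\davg,\frac\sigma{16\rho_0}\Big\}}\Big\},\qquad
L=\floor{\log\frac\sigma{8\rho_0k}},\qquad
r_i=\frac{\rho_0k2^i}L\quad(2\le i\le L+1).
\]
Since $\sigma/(16\rho_0)\ge3$, we have $L\ge1$. Also, $\sum_ir_i\le\rho_0k2^{L+2}\le\sigma/2$. If $\rho_0=0$, let $k=3$ and $L=0$, and omit all terms involving $\rho_0$ below. All these parameters are fixed as $n\to\infty$.

\paragraph{Building blocks.}
\begin{itemize}
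\item A \emph{stub} is a vertex of degree 1 whose entry is erased.
\item A \emph{star} has a center that lists $D-1$ leaves and one $\bot$. Each leaf lists the center.
\item A \emph{caterpillar} is a path, called the spine, with $D-2$ leaves attached to each of its vertices.
\item A \emph{clique} is a copy of the complete graph on $[k]$, with sorted lists. Fix two disjoint sets of its edges, $E_{\rm in}$ and $E_{\rm out}$, each of size $h=\floor{k(k-1)/4}\ge k^2/12$. Each clique independently picks a uniform \emph{in-edge} from $E_{\rm in}$ and a uniform \emph{out-edge} from $E_{\rm out}$.
\end{itemize}
The lists of star centers and spine vertices are ordered uniformly and independently at random.

To \emph{link} one clique to another, remove the out-edge $\{x,y\}$ of the first and the in-edge $\{x',y'\}$ of the second, where $x<y$ and $x'<y'$. Then add $\{x,x'\}$ and $\{y,y'\}$, using the freed positions in the lists. A \emph{chain} is a path of linked cliques, and a \emph{ring} is a cycle of linked cliques. A chain is connected by induction: a new clique stays connected without its in-edge, and a path through it replaces the removed out-edge.

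\paragraph{The hard instances.}
The random graphs $G^+$ and $G^-$ both have $2\floor{\rho_2n}$ stubs, $\floor{\rho_1n}$ stars, and $N=\floor{\sigma n/k}$ cliques. They differ as follows.
\begin{itemize}
\item In $G^+$, all cliques form one chain.
\item In $G^-$, there are $\floor{\rho_0n/L}$ rings of $2^i$ cliques for each $i=2,\dots,L+1$, and the other cliques form one chain. Each star gets an additional \emph{unlisted leaf}, whose only entry is the center. There are also $L+2$ isolated vertices.
\end{itemize}
In each graph, the remaining vertices form a caterpillar and a connected \emph{core} with between $2\sqrt m$ and $2\sqrt m+D$ vertices. By~\eqref{eq:rho}, the caterpillar gets at least $(2\sigma-o(1))n$ vertices. One edge joins the core to an end of the spine, and one joins it to an end clique of the chain. In $G^+$ only, one core vertex, the \emph{hub}, also lists all stubs and star centers.

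We choose the number of edges in the core so that each graph has exactly $m$ edges. To see that this is possible, first take the core to be a tree. The cliques and links account for $Nk(k-1)/2$ edges, and there are at most $n-Nk$ other edges. The total is at most $n+Nk(k-3)/2\le m$, because $k-3\le\davg-2$. The core has room for $m$ edges, so we can add the missing ones there. Finally, we label the vertices by a uniformly random permutation.

\begin{claim}
Both graphs are $\alpha$-erased, $G^+$ is connected, and $G^-$ is $\eps$-far from connected.
\end{claim}
\begin{proof}
Each has at most $(\rho_1+2\rho_2)n=2\alpha m$ erased entries. Filling in all of them with the hub gives a connected completion of $G^+$. In $G^-$, the erased entry of each center must be its unlisted leaf. So the completions of $G^-$ correspond to the perfect matchings of the stubs. Counting rings, stars, pairs of stubs, isolated vertices, and the component of the core, each completion has at least
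\[
(\rho_0n-L)+(\rho_1n-1)+(\rho_2n-1)+(L+2)+1=\eps m+1
\]
components.
\end{proof}

\paragraph{A sampling game.}
We describe the limit of a tester's interaction with $G^\pm$ as $n\to\infty$. A \emph{piece} is one of the rooted objects in the table, with random list orders, in-edges, and out-edges as above. The table defines distributions $\mu^+$ and $\mu^-$ on pieces. Here $\nu=1-2\rho_2-D\rho_1-\sigma\ge2\sigma+\rho_1$.
\begin{center}
\begin{tabular}{llcc}
Family&Piece&$\mu^+$&$\mu^-$\\\hline
stub&stub&$2\rho_2$&$2\rho_2$\\
tree&star rooted at its center&$\rho_1$&$\rho_1$\\
tree&star rooted at a listed leaf&$(D-1)\rho_1$&$(D-1)\rho_1$\\
tree&star rooted at an unlisted leaf&$0$&$\rho_1$\\
tree&two-way infinite caterpillar&$\nu$&$\nu-\rho_1$\\
clique&two-way infinite chain&$\sigma$&$\sigma-\sum_ir_i$\\
clique&ring of $2^i$ cliques&$0$&$r_i$
\end{tabular}
\end{center}
A caterpillar is rooted on the spine with probability $1/(D-1)$, and at a leaf otherwise. A chain or ring is rooted at a uniform vertex of a fixed clique.

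A \emph{player} adaptively makes at most $q$ draws and at most $q$ probes. A \emph{draw} creates an independent piece and reveals its family and its root. A \emph{probe} reads an entry in the list of a revealed vertex. Degrees of revealed vertices are given for free. In a tree piece, vertices are numbered in order of discovery. In a clique piece, cliques are numbered in order of discovery, and all vertices of a discovered clique are revealed with their names in $[k]$. A probe that hits a link reveals the whole link.

\begin{claim}\label{clm:game}
Fix $q$. For every $q$-query algorithm, there is a player whose acceptance probabilities under $\mu^+$ and $\mu^-$ are within $o(1)$ of those of the algorithm on $G^+$ and $G^-$, respectively. The $o(1)$ bound does not depend on the algorithm.
\end{claim}
\begin{proof}
Expose the labeling as the algorithm runs. A label that first appears in a query is assigned to a uniform unlabeled vertex. An unlabeled vertex that appears in an answer gets a uniform unused label. The player simulates this process. It makes a draw for each new label in a query, and it generates the other labels itself.

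To compare the two processes, take independent uniform vertices $s_1,\dots,s_q$ of $G^\pm$. Use $s_j$ for the $j$th new label in a query, provided it is still unlabeled. The \emph{region} of a vertex is its stub, star, or ring, or else the part of the caterpillar or chain within $q+1$ spine vertices or cliques of it. Regions have size bounded independently of $n$, and the core has $O(\sqrt n)$ vertices. So, with probability $1-o(1)$, no $s_j$ is isolated or in the core, and their regions are disjoint and avoid the ends of the caterpillar and of the chain.

This event does not depend on list orders, in-edges, or out-edges. When it holds, the exploration from each $s_j$ stays in its region, and the regions answer queries as independent pieces do. Finally, the fractions of vertices of each kind in $G^\pm$ converge to the values in the table.
\end{proof}

We use the following bound on searching in random lists.

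\begin{fact}\label{fact:search}
A player makes at most $q$ probes into lists of length $\ell$. Each list independently has a uniformly random set of special positions, of a given size at most $e$. The expected number of lists in which the player hits a special position is at most $(2e+2)q/\ell$.
\end{fact}
\begin{proof}
At most $2q/\ell$ lists get more than $\ell/2$ probes. A probe into a list that has had at most $\ell/2$ probes, all unsuccessful, succeeds with conditional probability at most $2e/\ell$.
\end{proof}

\begin{lemma}\label{lem:game}
The acceptance probabilities of a player under $\mu^+$ and $\mu^-$ differ by at most
\[
\frac{5q}{D^2}+\frac{96\,q\rho_0}{\sigma Lk}.
\]
\end{lemma}
\begin{proof}
We compare probabilities of transcripts, as in the H-coefficient method~\cite{Pat08}. We may assume that the player is deterministic and never repeats a probe. A transcript $\omega$ consists of one \emph{view} $\omega_j$ per draw, which records the probes into that piece and everything revealed about it. Let $\mu^\pm(\omega_j)$ be the probability that a random piece is consistent with $\omega_j$. By independence of the pieces, a transcript consistent with the player's strategy has probability $P^\pm(\omega)=\prod_j\mu^\pm(\omega_j)$.

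We assign to each view possible under $\mu^+$ a \emph{loss} $\lambda(\omega_j)\ge0$ with $\mu^-(\omega_j)\ge(1-\lambda(\omega_j))\mu^+(\omega_j)$. Then $P^-(\omega)\ge(1-\sum_j\lambda(\omega_j))P^+(\omega)$. So the statistical distance between $P^+$ and $P^-$ is
\begin{equation}\label{eq:loss}
\sum_\omega\max\{P^+(\omega)-P^-(\omega),0\}\le\E_{\omega\sim P^+}\Big[\sum_j\lambda(\omega_j)\Big].
\end{equation}
Views of stubs have loss $0$.

\smallskip\noindent\textbf{Tree views.}
Call a tree view \emph{plain} if the root is a leaf and every probe into the list of its neighbor returned a leaf other than the root. Let $t$ be the number of these probes. Call an entry of this list \emph{special} if it is $\bot$, the root, or a spine vertex. The number $e$ of special entries is $1$ if the root is an unlisted leaf, $2$ if it is a listed leaf of a star, and $3$ if it is a leaf of the caterpillar. Given the kind of root, a plain view has probability $\binom{D-t}e/\binom De$, which is nonincreasing in $e$. Passing from $\mu^+$ to $\mu^-$ moves mass from the caterpillar to unlisted leaves. So it does not decrease the probability of a plain view, and we give these views loss $0$.

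Every kind of tree piece keeps at least a $1-\rho_1/\nu$ fraction of its mass. We give all other tree views loss $\rho_1/\nu\le1/(2D)$. Under $\mu^+$, a draw is rooted at a center or on the spine with probability $\rho_1+\nu/(D-1)\le1/(D-1)$. By Fact~\ref{fact:search}, the expected number of views that are rooted at a leaf and are not plain is at most $8q/D$. Thus, tree views contribute at most $\frac1{2D}\big(\frac q{D-1}+\frac{8q}D\big)\le5q/D^2$ to~\eqref{eq:loss}.

\smallskip\noindent\textbf{Clique views.}
A view of the chain with $t$ revealed links involves $t+1$ consecutive cliques. It constrains only the name of the root and the in-edges and out-edges of these cliques. So it has the same probability on every ring with more than $t$ cliques as on the chain. We may therefore give it loss
\[
\frac1\sigma\sum_{i:\,2^i\le t}r_i\le\frac{2t\rho_0k}{\sigma L}.
\]
To reveal a new link, the player has to hit the in-edge among $E_{\rm in}$, or the out-edge among $E_{\rm out}$, in a clique where that edge is still unknown. By Fact~\ref{fact:search} with $e=1$, the expected total number of links revealed under $\mu^+$ is at most $4q/h\le48q/k^2$. Thus, clique views contribute at most $96q\rho_0/(\sigma Lk)$ to~\eqref{eq:loss}.
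\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
First suppose $\beta\le\sigma/24$. Let $q$ be the largest integer for which the bound in Lemma~\ref{lem:game} is at most $1/4$. It does not depend on $n$. The acceptance probabilities of a tester on $G^+$ and $G^-$ differ by at least $1/3$. By Claim~\ref{clm:game}, for large $n$, every tester needs at least
\begin{equation}\label{eq:general}
q+1=\Omega\Big(\min\Big\{\frac{\sigma^2}{\beta^2},\frac{\sigma Lk}{\rho_0}\Big\}\Big)
\end{equation}
queries. So far, we have used only $\eps<1/\davg$.

For $\eps\le1/(2\davg)$, we have $\sigma\in[1/8,1/4]$. If $\beta>\sigma/24$, then $Q=O(1)$ and we are done. Otherwise, the first term in~\eqref{eq:general} is $\Omega(1/\beta^2)$, which settles the case $\alpha\ge\eps/2$. Let $\alpha<\eps/2$, so that $\rho_0=\gamma\davg/2$. If $\davg\le\sigma/(16\rho_0)$, then $k=\Theta(\davg)$ and $L=\Omega(\log(2+1/(\gamma\davg^2)))$, and the second term is $\Omega(L/\gamma)$. Otherwise, $k=\Omega(1/\rho_0)$, and the second term is $\Omega(1/\rho_0^2)=\Omega(1/\beta^2)$. In both cases it is $\Omega(Q)$.
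\end{proof}

\section{Estimating the Average Degree of a Graph}\label{sec:degree}

In this section, we prove Theorem~\ref{thm:degree}. The estimator of~\cite{LPRV22} credits each edge to its endpoint of lower degree, so a single erased entry can make a whole edge count twice. We return to an idea of Goldreich and Ron~\cite{GR08}: split the credit evenly, unless one endpoint belongs to a small set that sampling may miss. An erased entry then adds at most half an edge. Our search for the scale of $\davg$ follows~\cite{BCS25,ES26}.

\begin{algorithm}[ht]
\caption{Estimating the Average Degree}\label{alg:degree}
\Input{$n$ and $\eps\in(0,1/2)$; query access to $G$}
\For{$i=0$ \KwTo $\ceil{\log n}+1$}{
Set $g\gets n/2^i$ and $\Delta\gets4\sqrt{ng/\eps}$. Call a vertex \emph{low} if its degree is at most $\Delta$.\;
\RepeatTimes{$\ceil{400\Delta/(\eps^2g)}$}{
Sample a uniform vertex $u$. If $u$ is isolated or not low, set $\chi\gets0$.\;
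Otherwise, read a uniform entry of $\adj{u}$. Set $\chi\gets\deg(u)$ if it is a low vertex, and $\chi\gets2\deg(u)$ if it is $\bot$ or any other vertex.\;
}
Let $Y_g$ be the mean of these values of $\chi$. If $Y_g\ge g$, \Return $Y_g$.\;
}
\Return $1$.\;
\end{algorithm}

\begin{claim}\label{clm:chi}
For every guess $g$, we have $\E[Y_g]\le(1+\alpha)\davg$ and $\operatorname{Var}[Y_g]\le\eps^2g\davg/100$. If $g\ge\davg/4$, then also $\E[Y_g]\ge(1-\eps/4)\davg$.
\end{claim}
\begin{proof}
Give an entry in the list of a low vertex weight $1$ if it is a low vertex, and weight $2$ otherwise. Give all other entries weight $0$. Then $n\E[\chi]$ is the total weight.

Fix a completion. An edge with two low endpoints has weight $2$ plus the number of its erased entries. An edge with exactly one low endpoint has weight $2$, whatever is erased. The remaining $m'$ edges have weight $0$. Hence,
\[
2m-2m'\le n\E[\chi]\le2m+2\alpha m .
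\]
At most $n\davg/\Delta$ vertices are not low. So, for $g\ge\davg/4$, we have $2m'\le(n\davg/\Delta)^2=\eps n\davg^2/(16g)\le\eps n\davg/4$. Finally, $0\le\chi\le2\Delta$ implies $\operatorname{Var}[\chi]\le2\Delta\E[\chi]\le4\Delta\davg$. Dividing by the number of samples gives the variance bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We apply Chebyshev's inequality with Claim~\ref{clm:chi}. If $g>4\davg$, then $\E[Y_g]<g/2$, so $\Pr[Y_g\ge g]\le\davg/(100g)$. These probabilities sum to at most $1/200$. If $\davg/4<g\le4\davg$, then $\Pr[|Y_g-\E[Y_g]|\ge\eps\davg/2]\le g/(25\davg)$. These probabilities sum to at most $8/25$. So, with probability at least $2/3$, none of these events occurs.

In that case, the algorithm does not stop while $g>4\davg$, and every guess in $(\davg/4,4\davg]$ satisfies $(1-\eps)\davg<Y_g<(1+\alpha+\eps)\davg$. Since $\davg\ge1$, some guess lies in $(\davg/4,\davg/2]$. For that guess, $Y_g>\davg/2\ge g$, so the algorithm stops there at the latest. Guess $g$ takes time $O(\eps^{-5/2}\sqrt{n/g})$. Summing the geometric series gives both time bounds.
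\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

We have determined the query complexity of erasure-resilient connectedness testing for all $\alpha<\eps$, and the approximation threshold for the average degree. We close with one consequence and two questions.

\paragraph{Symmetric vs.\ Asymmetric Erasures.}
Levi et al.\ asked which tasks become strictly easier when no edge is half-erased. Connectedness testing is one. Under this promise, erased entries come in pairs within each component, so a far graph has at least $(\eps-\alpha)m$ components without erasures. Hence, Algorithm~\ref{alg:small} works with $\eps-\alpha$ in place of $\gamma$. For $\alpha=\eps/2$ and constant $\davg$, it makes $O(\frac1\eps\log\frac1\eps)$ queries, whereas general erasures require $\Omega(1/\eps^2)$.

\paragraph{Testing with $\alpha\ge\eps$ When the Number of Edges Is Known.}
Letting $\alpha$ approach $\eps$ in Theorem~\ref{thm:lb} shows that, for $\alpha\ge\eps$ and $\eps\le1/(2\davg)$, the complexity grows with $n$ even if $\davg$ is known exactly. The linear lower bound of~\cite{LPRV22} compares graphs with different numbers of edges. How fast does the complexity grow when $m$ is given?

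\paragraph{The Dependence on $\eps$ for the Average Degree.}
Can the ratio $1+\alpha+\eps$ be achieved with $O(\eps^{-2}\sqrt{n/\davg})$ queries, the bound known for graphs without erasures?

\appendix

\section{\texorpdfstring{Connectedness Testing for $\eps>1/(2\davg)$}{Connectedness Testing for large epsilon}}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\theta_+=\max\{\theta,0\}$ and $\theta_-=\max\{-\theta,0\}$.

\smallskip\noindent\textbf{Upper bound.}
Fix a completion of a far graph, and let $z$ be the number of isolated vertices. Summing over components, $\sum_C(|C|-2)\le n-2\eps m=\theta n$. Hence,
\begin{equation}\label{eq:excess}
0\le\sum_{C:\,|C|\ge3}(|C|-2)\le\theta n+z .
\end{equation}
If $\theta\le-\beta$, then $z\ge|\theta|n$. It suffices to sample $\ceil{2/|\theta|}=O(1/(\beta+|\theta|))$ vertices and reject if one is isolated.

Suppose $\theta>-\beta$. First, sample $\ceil{2/\beta}$ vertices and reject if one is isolated. This handles the case $z\ge\beta n$. Next, run $\ceil{8/\beta}$ trials with $b=\ceil{12(\theta_++\beta)/\beta}$. We analyze the trials for $z<\beta n$.

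Let $Z$ be the union of the components with at least three vertices. By~\eqref{eq:excess}, $|Z|\le3(\theta_++\beta)n$. So at most $|Z|/b\le\beta n/4$ components have more than $b$ vertices. By Observation~\ref{obs:count} and Lemma~\ref{lem:detect}, each trial rejects with probability at least $\beta/4$. Hence, some trial rejects with probability at least $5/6$. A trial that starts outside $Z$ takes constant time. By Lemma~\ref{lem:cost}, all trials together take expected time
\[
O\Big(\frac1\beta\Big(1+\frac{b|Z|}n\Big)\Big)=O\Big(\frac1\beta+\frac{\theta_+^2}{\beta^2}\Big).
\]
Truncating the trials gives the claimed bound.

\smallskip\noindent\textbf{Lower bound.}
We first prove the bound $\Omega(\theta_+^2/\beta^2)$. We may assume $\beta\le\theta/96$, which is the condition $\beta\le\sigma/24$ of Section~\ref{sec:lb}. Then $\beta<1/4<\eps\davg/2$, so $\alpha>\eps/2$ and $\rho_0=0$. The bound follows from~\eqref{eq:general}.

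It remains to prove the bound $\Omega(1/\eta)$, where $\eta=\beta/2+\theta_-$. We may assume $\eta<1/4$. Then $\rho=\eps\davg/2-\eta$ is positive, $2\rho\le\alpha\davg$, and $2\rho+\eta\le1-\beta/2$.

Both instances have $2\floor{\rho n}$ stubs and a connected core on $\ceil{2\sqrt m}$ vertices that brings the number of edges to $m$. In the first, a hub in the core lists all stubs. The second has no hub, but has $\ceil{\eta n}+1$ isolated vertices. In both, the remaining vertices form a path attached to the core, and labels and list orders are uniformly random. Both instances are $\alpha$-erased, and the first is connected. Every completion of the second has at least $(\rho+\eta)n+1=\eps m+1$ components.

The proof of Claim~\ref{clm:game} applies with three kinds of pieces: a stub, a two-way infinite path, and an isolated vertex. Their probabilities are $(2\rho,1-2\rho,0)$ for the first instance and $(2\rho,1-2\rho-\eta,\eta)$ for the second. So the acceptance probabilities of a $q$-query algorithm differ by at most $q\eta+o(1)$, and a tester needs $\Omega(1/\eta)$ queries.
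\end{proof}

\section{Connectedness Testing with Unknown Average Degree}\label{sec:unknown}

The proof of Theorem~\ref{thm:walk} works for every integer $b\ge4/\beta$, and its time bound $O(b^2)$ does not involve $\davg$. So $b=\ceil{8/(\eps-\alpha)}$ works whenever $\davg\ge1/2$. If $\davg<1/2$, more than half of the vertices are isolated, and two additional samples find one with probability at least $3/4$. Hence, $O(1/(\eps-\alpha)^2)$ queries suffice when $\davg$ is unknown.

For $\alpha<\eps/2$, Levi et al.~\cite{LPRV22} gave a tester that makes $O(\frac1\gamma\log\frac1\gamma)$ queries without knowing $\davg$. By Theorem~\ref{thm:lb} with $\davg=2$, the better of these two testers is optimal, as a function of $\eps$ and $\alpha$, for all $\alpha<\eps\le1/4$.

\end{document}
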